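# The sharp Hardy–Littlewood–Sobolev inequality on quaternionic Heisenberg groups for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ, Liu and Zhang found the sharp Hardy–Littlewood–Sobolev (HLS) inequality on quaternionic Heisenberg groups for $4\le\lambda<Q$. They left open the range $0<\lambda<4$, where the kernel is not positive definite. We settle this range in every dimension and determine all extremizers. The proof also covers $0<\lambda\le4$ on the octonionic Heisenberg group. In both settings we deduce the sharp logarithmic HLS inequality with all cases of equality.

## 1. Results

Let $\mathbb K=\mathbb H$ and $n\ge1$, or $\mathbb K=\mathbb O$ and $n=1$. Put
$$m=\dim\operatorname{Im}\mathbb K,\quad h=\tfrac{n(m+1)}2,\quad \rho=h+m,\quad \delta=\tfrac{m-1}2,\quad Q=2\rho .$$
Thus $(h,\rho,\delta)$ is $(2n,2n+3,1)$ for $\mathbb H$ and $(4,11,3)$ for $\mathbb O$. The group $\mathcal N=\mathbb K^n\times\operatorname{Im}\mathbb K$ carries Lebesgue measure, and its product and norm are
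$$(z,\tau)(z',\tau')=(z+z',\tau+\tau'+2\operatorname{Im}z\cdot\overline{z'}),\qquad |(z,\tau)|=(|z|^4+|\tau|^2)^{1/4}.$$
Define
$$W=(1+|z|^2)^2+|\tau|^2,\qquad \Omega=\int_{\mathcal N}W^{-\rho},\qquad c(\alpha)=\frac{\Gamma(\rho-2\alpha)\Gamma(\rho-\delta)}{\Gamma(\rho-\alpha)\Gamma(\rho-\alpha-\delta)} .$$

**Theorem 1.** *Let $\mathbb K=\mathbb H$ and $0<\lambda<Q$, or let $\mathbb K=\mathbb O$ and $0<\lambda\le4$. Let $p=2Q/(2Q-\lambda)$. For all $f,g\in L^p(\mathcal N)$,*
$$\left|\iint\frac{\overline{f(X)}\,g(Y)}{|X^{-1}Y|^\lambda}\,dX\,dY\right|\le 2^{\lambda/2}\,\Omega^{\lambda/Q}\,c(\lambda/4)\,\|f\|_p\|g\|_p .$$
*Nonzero $f,g$ give equality if and only if both are constant multiples of the same left translate and dilate of $W^{-(2Q-\lambda)/4}$.*

Let $S$ be the unit sphere of $\mathbb K^{n+1}$ with normalized surface measure $\sigma$. For $\mathbb H$, put $w(\zeta,\eta)=|1-\zeta\cdot\bar\eta|^2$. For $\mathbb O$, let $w$ be the symmetric $Spin(9)$-invariant function with $w(\zeta,(0,1))=|1-\zeta_2|^2$. The group $G=Sp(n+1,1)$, respectively $F_{4(-20)}$, acts conformally on $S$. We write $J_\gamma$ for the Jacobian of $\gamma\in G$.

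**Theorem 2.** *In both cases, all probability densities $F_1,F_2\in L\log L(S,\sigma)$ satisfy*
$$\iint F_1(\zeta)F_2(\eta)\log\frac1{w(\zeta,\eta)}\,d\sigma\,d\sigma\le\frac1\rho\int(F_1\log F_1+F_2\log F_2)\,d\sigma-\sum_{k=1}^{\delta}\frac1{\rho-k}.$$
*Equality holds if and only if $F_1=F_2=J_\gamma$ for some $\gamma\in G$.*

### Previous results

The sharp HLS inequality is due to Lieb [L] on $\mathbb R^n$ and to Frank and Lieb [FL] on the Heisenberg group. Ivanov, Minchev and Vassilev [IMV] treated the quaternionic case $\lambda=Q-2$ in dual form. Christ, Liu and Zhang proved the conclusion of Theorem 1 for $\mathbb H$ when $4\le\lambda<Q$ [CLZ1], and for $\mathbb O$ when $12\le\lambda<22$ [CLZ2]. For $\lambda<4$, the paper [CLZ1] obtains only local extremality and leaves the global problem open. Later work on general H-type groups [Y1, WY, Y2] concerns $\lambda\ge Q-2$.

The sharp logarithmic inequality was known on the real sphere [B, CL] and on the CR sphere [BFM].

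### What is new

To my knowledge, Theorem 1 is new for $0<\lambda<4$ over $\mathbb H$ and for $0<\lambda\le4$ over $\mathbb O$, and Theorem 2 is new in both cases. This completes the quaternionic problem. It also completes the logarithmic problem for the boundaries of all rank one symmetric spaces of noncompact type. The octonionic range $4<\lambda<12$ is not settled here.

### Method

For $\lambda<4\delta$ the kernel has negative eigenvalues on $S$. So one cannot reduce to $f=g$, and the spectral inequality used in [FL, CLZ1] fails.

We count symmetries instead. A nonstandard extremizer would have a large orbit, so a linearized operator would have a singular value of large multiplicity. As in the Birman–Schwinger bound, a Hilbert–Schmidt norm controls this multiplicity. That norm is in turn controlled by the sharp HLS inequality with exponent $2\lambda$.

This gives an induction from $2\lambda$ to $\lambda$. On three small spheres we start the induction by combining the same count with the second variation argument of Frank and Lieb.

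## 2. Preliminaries

Let $U=Sp(n+1)\times Sp(1)$, respectively $Spin(9)$. It is a maximal compact subgroup of $G$, it acts orthogonally and transitively on $S$, and $\dim G/U=2h+m+1$. We use the following standard facts; see [ACD, CLZ1, CLZ2].

* For $\gamma\in G$,
$$w(\gamma\zeta,\gamma\eta)=J_\gamma(\zeta)^{1/\rho}J_\gamma(\eta)^{1/\rho}\,w(\zeta,\eta).\tag{1}$$
* The Cayley transform $\mathcal N\to S$ pulls $\sigma$ back to $\Omega^{-1}W^{-\rho}dX$, and pulls $w$ back to $4|X^{-1}Y|^4/(W(X)W(Y))$. The measures $J_\gamma\sigma$ correspond to the normalized translates and dilates of $W^{-\rho}dX$.
* (Hersch's centering argument.) For each probability density $F$ there is $\gamma\in G$ such that $\tilde F=J_\gamma\,F\circ\gamma$ is *centered*, meaning $\int\zeta\,\tilde F\,d\sigma=0$.

### Kernels

A *kernel* is a symmetric, $U$-invariant, integrable, a.e. positive function $T$ on $S\times S$. We identify it with its integral operator. Powers $T^s$ are always pointwise powers. For $1<q<\infty$ and $p=q'$, put
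$$[T]=\int T(\zeta,\eta)\,d\sigma(\eta),\qquad C_q(T)=\|T\|_{L^{p}\to L^q}\ge[T].$$
Schur's test and Young's inequality give
$$C_q(T)=[T]\quad(q\le2),\qquad C_q(T)\le[T^{q/2}]^{2/q}\quad(q\ge2).\tag{2}$$
Approximating $T$ by $\min(T,M)$ shows that $T$ is compact on each $L^r$, $1<r<\infty$. It also shows that $T:L^p\to L^q$ is compact if $q\ge2$ and $[T^{q/2}]<\infty$.

An *extremal pair* consists of $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$ and $\langle f,Tg\rangle=C_q(T)$. By the equality case of Hölder's inequality, $u=f^{p-1}$ and $v=g^{p-1}$ then solve
$$T(v^{q-1})=Cu,\qquad T(u^{q-1})=Cv,\qquad u,v>0,\qquad\|u\|_q=\|v\|_q=1,\tag{3}$$
with $C=C_q(T)$.

### The problem on the sphere

For $\alpha=\lambda/4\in(0,\rho/2)$ set
$$K_\alpha=w^{-\alpha},\qquad q=\frac\rho\alpha,\qquad\theta=\theta(\alpha)=\frac{\alpha}{\rho-\alpha}=\frac1{q-1}=p-1 .$$
The non-sharp HLS inequality [FS] says that $C_q(K_\alpha)<\infty$. By (1), the action $f\mapsto J_\gamma^{1/p}f\circ\gamma$ preserves $\|f\|_p$ and $\langle f,K_\alpha g\rangle$. By the Cayley transform, Theorem 1 is equivalent to the following statement.

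> $\mathbf S(\alpha)$: $C_q(K_\alpha)=c(\alpha)$, and the extremal pairs are exactly $f=g=J_\gamma^{1/p}$, $\gamma\in G$.

Complex functions cause no difficulty, since equality forces $\overline{f(\zeta)}g(\eta)$ to have constant argument. The only sharp inequality that we import is this one.

**Theorem A** ([CLZ1]). *For $\mathbb K=\mathbb H$, $\mathbf S(\alpha)$ holds for $1\le\alpha<\rho/2$.*

### Moments

Let $x(\zeta,\eta)$ be the Euclidean inner product, and define the kernel
$$R_\alpha=(1-x)K_\alpha .$$
Take $\eta=(0,\dots,0,1)$. The coordinate $\zeta_{n+1}$ has density proportional to $(1-|\zeta_{n+1}|^2)^{h-1}$ on the unit ball of $\mathbb K$. Write
$$1-\zeta_{n+1}=2t\cos\phi\,(\cos\phi+\omega\sin\phi),$$
where $\omega$ is a unit imaginary, $0<t<1$ and $0<\phi<\pi/2$. The density of $(t,\phi)$ is proportional to $t^{\rho-1}(1-t)^{h-1}\cos^{2h+m-1}\phi\,\sin^{m-1}\phi$. Hence $t$ and $y=\cos^2\phi$ are independent, and
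$$t\sim\mathrm{Beta}(\rho,h),\quad y\sim\mathrm{Beta}(\rho-\tfrac m2,\tfrac m2),\quad w=4t^2y,\quad 1-x=2ty.\tag{4}$$
The beta integral and the duplication formula give
$$[K_\alpha]=c(\alpha),\qquad[R_\alpha]=(1-\theta)\,c(\alpha).\tag{5}$$
Since $R_\alpha\le w^{1/2-\alpha}$ and $(\alpha-\frac12)\frac q2<\frac\rho2$, we also have
$$[R_\alpha^{q/2}]<\infty .\tag{6}$$

## 3. Counting symmetries

A *$D$-dimensional family* is the image of a continuous injection defined on a nonempty open subset of $\mathbb R^D$.

**Lemma 3.** *Let $\mathcal F$ be a $C^1$ map of a real Banach space into itself. Suppose that $\xi$ lies in a $D$-dimensional family of zeros of $\mathcal F$, and that $I-\mathcal F'(\xi)$ is compact. Then $\dim\ker\mathcal F'(\xi)\ge D$.*

*Proof.* Let $\Pi$ be a bounded projection onto the finite-dimensional space $Z=\ker\mathcal F'(\xi)$. By Fredholm theory, $(\mathcal F'(\xi),\Pi)$ is bounded below. Since $\mathcal F$ is $C^1$, the map $(\mathcal F,\Pi)$ is injective near $\xi$. So $\Pi$ is injective on the zeros near $\xi$. This gives a continuous injection of an open subset of $\mathbb R^D$ into $Z$, and invariance of domain applies. ∎

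**Lemma 4.** *Let $q>2$ and $\theta=1/(q-1)$. Let $T$ be a kernel with $C_q(T)<\infty$ and $C_{q/2}(T^2)<\infty$. Suppose that (3), with a fixed $C>0$, has a $D$-dimensional family of solutions in $L^q\times L^q$. Then*

(a) $(1+D\theta^2)\,C^2\le C_{q/2}(T^2)$;

(b) $\sqrt D\,\theta\,C\le\operatorname{ess\,sup}|T-b|$ *for every real constant $b$.*

*Proof.* The map
$$\mathcal F(u,v)=\big(u-C^{-1}T(|v|^{q-2}v),\ v-C^{-1}T(|u|^{q-2}u)\big)$$
is $C^1$ on $L^q\times L^q$. Fix $(u,v)$ in the family.

The operator $\psi\mapsto T(v^{q-2}\psi)$ is compact on $L^q$. Indeed, $T$ is compact on $L^q$, and approximating $v^{q-2}$ in $L^{q/(q-2)}$ by bounded functions approximates this operator in norm. The same holds with $u$ in place of $v$. By Lemma 3, the system
$$T(v^{q-2}\psi)=C\theta\varphi,\qquad T(u^{q-2}\varphi)=C\theta\psi\tag{7}$$
has at least $D$ linearly independent solutions $(\varphi,\psi)\in L^q\times L^q$. Note that $\psi$ determines $\varphi$.

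Let $A$ be the operator on $L^2(\sigma)$ with integral kernel
$$C^{-1}u(\zeta)^{(q-2)/2}\,T(\zeta,\eta)\,v(\eta)^{(q-2)/2}.$$
The functions $u^{q-2}$ and $v^{q-2}$ have norm one in $L^{q/(q-2)}=L^{(q/2)'}$. Therefore
$$\|A\|_{HS}^2=C^{-2}\iint T(\zeta,\eta)^2u(\zeta)^{q-2}v(\eta)^{q-2}\le C^{-2}C_{q/2}(T^2).$$
By (3), $v^{q/2}$ is an eigenfunction of $A^*A$ with eigenvalue $1$. By (7), the functions $v^{(q-2)/2}\psi\in L^2$ give the eigenvalue $\theta^2<1$ with multiplicity at least $D$. This proves (a).

Replacing $T$ by $b$ in the definition of $A$ gives an operator $A_0$ of rank at most one. The span of the above eigenfunctions contains a $D$-dimensional subspace on which $A_0=0$. Hence $\|A-A_0\|^2_{HS}\ge D\theta^2$. Since $\int u^{q-2}\le1$ and $\int v^{q-2}\le1$, (b) follows. ∎

The codimension bound in the next lemma is classical. We include a proof.

**Lemma 5.** *A closed subgroup $H\subset U$ that is not transitive on $S$ has codimension at least $2h$. If $\mathbb K=\mathbb H$, $n=1$ and the codimension is $4$, then $H$ contains the scalar factor $Sp(1)$ of $U$.*

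*Proof.* For $\mathbb O$, the simple algebra $\mathfrak{spin}(9)$ acts faithfully by Killing fields on $U/H$. So $d=\dim U/H$ satisfies $d(d+1)/2\ge36$, which gives $d\ge8$.

For $\mathbb H$, let $\mathfrak l=\mathfrak h\cap\mathfrak{sp}(n+1)$, and let $\mathfrak m$ be its orthogonal complement in $\mathfrak{sp}(n+1)$. It suffices to show that $\dim\mathfrak m\ge4n$. Write vectors as columns, with scalars on the right.

No orbit of $H\cap Sp(n+1)$ is open. So each $\zeta\in S$ has a nonzero tangent vector $\nu\perp\mathfrak l\zeta$. The matrix $X=\nu\zeta^*-\zeta\nu^*$ satisfies $\operatorname{Re}\operatorname{tr}(X^*Y)=2\operatorname{Re}(\nu^*Y\zeta)$ for $Y\in\mathfrak{sp}(n+1)$. Hence $0\ne X\in\mathfrak m$.

A given $X\neq0$ arises from a set of $\zeta$ of dimension at most $4$:

* If $X$ has rank one, then $\zeta$ lies in the unit $3$-sphere of its range.
* Otherwise the range $E$ is a quaternionic plane containing $\zeta$, and $\eta^*X\eta=0$ on the line $E\cap\zeta^\perp$. Diagonalize $X|_E=\operatorname{diag}(ai,-bi)$ with $a,b>0$. The isotropic lines are spanned by $(1,s)$ with $s\in\mathbb C$ and $|s|^2=a/b$. They form a circle, and each determines $\zeta$ up to a unit scalar.

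The semialgebraic set of these pairs $(X,\zeta)$ with $X\in\mathfrak m$ and $|X|=1$ therefore has dimension at least $4n+3$ and at most $(\dim\mathfrak m-1)+4$. Thus $\dim\mathfrak m\ge4n$.

Finally, let $n=1$ and $\dim\mathfrak h=9$. The ideal $\mathfrak l$ has dimension at least $9-3$ and at most $10-4$, so $\dim\mathfrak l=6$. It is compact of rank at most two, so $\mathfrak l\cong\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. Having full rank and trivial center, it has trivial centralizer in $\mathfrak{sp}(2)$. The complementary three-dimensional ideal of $\mathfrak h$ centralizes $\mathfrak l$, so it is the scalar factor $\mathfrak{sp}(1)$. ∎

Put $D_0=4h+m+1$. Thus $D_0=8n+4$ for $\mathbb H$, and $D_0=24$ for $\mathbb O$.

**Corollary 6.** *Let $(F_1,F_2)$ be a pair of probability densities not of the form $(J_\gamma,J_\gamma)$. After moving the pair by an element of $G$, its stabilizer in $G$ is a closed nontransitive subgroup of $U$. In particular, its orbit has dimension at least $D_0$.*

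*Proof.* Suppose $\gamma_i\to\infty$ in $G$. By the Cartan decomposition, a subsequence converges to a constant map away from one point of $S$. So the $\gamma_i$ cannot all preserve $F_1\sigma$.

The stabilizer is therefore compact, and we may conjugate it into $U$. If it were transitive, both transformed densities would equal $1$, which is excluded. Now apply Lemma 5. ∎

## 4. Existence of extremal pairs

The existence argument of [FL] uses positive definiteness. We give one that does not, following the methods of Lieb [L] and P.-L. Lions.

**Lemma 7.** *For $0<\alpha<\rho/2$, the kernel $K=K_\alpha$ has an extremal pair.*

*Proof.* Let $C=C_q(K)$. Take $f_i,g_i\ge0$ of unit norm with $\langle f_i,Kg_i\rangle\to C$ and with $g_i^p$ centered. Since $K$ is compact on $L^p$, we may assume that $g_i\rightharpoonup g$, that $Kg_i\to Kg$ a.e., and that $Kf_i$ converges a.e.

By uniform convexity, $g_i-(Kf_i/\|Kf_i\|_q)^{q-1}\to0$ in $L^p$. So along a subsequence $g_i$ converges a.e., necessarily to $g$. Put $a=\|g\|_p^p$. The Brezis–Lieb lemma [BL], applied in $L^p$ and in $L^q$, gives
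$$C^q=\|Kg\|_q^q+\lim\|K(g_i-g)\|_q^q\le C^q\big(a^{q/p}+(1-a)^{q/p}\big).$$
Hence $a\in\{0,1\}$. If $a=1$, then $\|Kg\|_q=C$, and $((Kg/C)^{q-1},g)$ is an extremal pair.

Suppose $a=0$. Passing to a subsequence, let $g_i^p\sigma$ converge weakly to a probability measure $\nu$. It is centered. Take smooth $\varphi,\psi>0$ with $\varphi^2+\psi^2=1$. Then
$$0\le1-\varphi(\zeta)\varphi(\eta)-\psi(\zeta)\psi(\eta)\le\text{const}\cdot(1-x).$$
By (6), $R_\alpha$ is compact from $L^p$ to $L^q$, so $\|R_\alpha g_i\|_q\to0$. Therefore
$$1\le\|\varphi f_i\|_p\|\varphi g_i\|_p+\|\psi f_i\|_p\|\psi g_i\|_p+o(1).$$
Since $p<2$, Jensen's inequality gives $\|\varphi f_i\|_p^2+\|\psi f_i\|_p^2\le1$. By Cauchy–Schwarz,
$$1\le\|\varphi\|_{L^p(\nu)}^2+\|\psi\|_{L^p(\nu)}^2\le\|\varphi\|_{L^2(\nu)}^2+\|\psi\|_{L^2(\nu)}^2=1 .$$
So $\varphi$ is constant $\nu$-a.e. Taking $\varphi=(2+\zeta^j)/4$ for each real coordinate $\zeta^j$ shows that $\nu$ is a point mass. This contradicts centering. ∎

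## 5. From $2\alpha$ to $\alpha$

For $0<\alpha\le1$ define
$$B(\alpha)=\frac1{\theta(\alpha)^2}\left(\frac{c(2\alpha)}{c(\alpha)^2}-1\right).$$
Write $\ell=\log c$ and $\Psi=\Gamma'/\Gamma$.

**Lemma 8.** *The function $B$ is increasing, and $B(0+)=\rho^2\ell''(0)<D_0$. Moreover:*

* *$B(1)<D_0$ for $\mathbb O$, and for $\mathbb H$ with $n\ge3$;*
* *$B(1/2)<D_0$ for $\mathbb H$ with $n=2$;*
* *$B(1/2)<D_0+1=13$ for $\mathbb H$ with $n=1$.*

*Proof.* We have
$$\ell''(s)=4\Psi'(\rho-2s)-\Psi'(\rho-s)-\Psi'(\rho-\delta-s).$$
Use $4\Psi'(2r)=\Psi'(r)+\Psi'(r+\frac12)$ and $\Psi'(r)=\int_0^\infty\frac{\tau e^{-r\tau}}{1-e^{-\tau}}d\tau$. They give
$$\ell''(s)=\int_0^\infty\tau e^{-(\rho-s)\tau}M(\tau)\,d\tau,\qquad M(\tau)=\frac{(e^{\rho\tau/2}-1)+(e^{(\rho-1)\tau/2}-e^{\delta\tau})}{\tau}\cdot\frac{\tau}{1-e^{-\tau}} .$$
The first factor of $M$ has nonnegative Taylor coefficients, and the second is increasing. So $M$ is positive and increasing.

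Let $L=\ell(2\alpha)-2\ell(\alpha)=\int_0^\alpha\int_0^\alpha\ell''(s+s')\,ds\,ds'$. Substituting $r=(\rho-\alpha)\tau$ gives
$$\frac L{\theta^2}=\int_0^\infty\left(\frac{2\sinh(\theta r/2)}{\theta}\right)^2e^{-r}M\Big(\frac r{\rho-\alpha}\Big)\frac{dr}r .$$
Thus $L/\theta^2$ and $L$ increase with $\alpha$, and so does $B=\frac L{\theta^2}\cdot\frac{e^L-1}L$. The formula for $B(0+)$ follows from $L\sim\alpha^2\ell''(0)$.

For $\mathbb O$, we have $c(1)=7/9$ and $c(2)=3/4$. So $B(1)=1175/49<24$.

For $\mathbb H$, we have $c(1)=1$ and $c(2)=(2n+1)/(2n-1)$.

* If $n\ge3$, then $B(1)=8(n+1)^2/(2n-1)<8n+4$.
* If $n=2$, then $c(\frac12)=\frac{131072}{43659\pi}>\frac3\pi$. So $B(\frac12)<169(\frac{\pi^2}9-1)<20$.
* If $n=1$, then $1/c(\frac12)=\frac{175\pi}{512}<1.075$. So $B(\frac12)<81(1.075^2-1)<13$. Also $B(0+)=25(3\Psi'(5)-\Psi'(4))<50\Psi'(5)<\frac{100}9<12$. ∎

**Proposition 9.** *Let $0<\alpha\le\frac12$, or let $\mathbb K=\mathbb H$, $n\ge3$ and $0<\alpha\le1$. Then $\mathbf S(2\alpha)$ implies $\mathbf S(\alpha)$.*

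*Proof.* By Lemma 7 and (5), it suffices to exclude an extremal pair $(f,g)$ that is not of the stated form. Apply Corollary 6 to $(f^p,g^p)$. We may assume that the stabilizer $H$ lies in $U$, and $D=\dim G/H\ge D_0$.

The orbit gives a $D$-dimensional family of solutions of (3), with $C=C_q(K_\alpha)\ge c(\alpha)$. Since $K_\alpha^2=K_{2\alpha}$ and $q/2=\rho/(2\alpha)$, Lemma 4(a) and $\mathbf S(2\alpha)$ give
$$(1+D\theta^2)\,c(\alpha)^2\le c(2\alpha),\qquad\text{that is,}\qquad D\le B(\alpha).$$
This contradicts Lemma 8 unless $\mathbb K=\mathbb H$, $n=1$ and $D=12$.

In that case $\dim U/H=4$. By Lemma 5, $f$ and $g$ are invariant under unit scalars. So their $U$-orbit gives a four-dimensional family of solutions of (3), with the same $C$, for the averaged kernel
$$\bar K(\zeta,\eta)=\int_{Sp(1)}|\omega-\zeta\cdot\bar\eta|^{-2\alpha}\,d\omega .$$
For $|z|<1$, the mean of $|\omega-z|^{-2}$ over $S^3$ is $1$, by Newton's theorem in $\mathbb R^4$. The mean of $|\omega-z|^2$ is $1+|z|^2\le2$. Jensen's inequality gives $2^{-\alpha}\le\bar K\le1$, and hence $C\ge c(\alpha)=[\bar K]\ge2^{-\alpha}$.

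Lemma 4(b), with $b=(1+2^{-\alpha})/2$, now yields $4\theta\le2^\alpha-1$. But for $0<\alpha\le\frac12$,
$$2^\alpha-1<e^{0.7\alpha}-1\le\frac{0.7\alpha}{1-0.35\alpha}<\frac{4\alpha}{5-\alpha}=4\theta .$$
This is a contradiction. ∎

## 6. The spheres $S^7$, $S^{11}$ and the octonionic sphere

In this section $(h,\rho)$ is $(2,5)$, $(4,7)$ or $(4,11)$. We assume $\frac12\le\alpha\le1$, and write $q=\rho/\alpha$ and $R=R_\alpha$.

**Lemma 10.** *If $s\in\{1,2,4,\dots\}$ and $s<q/2$, then*
$$[R^{2s}]<\big(1+2h\,\theta(s\alpha)^2\big)\,[R^s]^2 .$$

*Proof.* Put $a=s(2\alpha-1)\ge0$ and $b=s(1-\alpha)\ge0$. Then $0<a+b=s\alpha<\rho/2$. We have $a\le s$ and $a<\rho-s$. Since $s$ is a power of two,
$$a\le2,\ 3,\ 4\quad\text{for}\quad\rho=5,\ 7,\ 11\ \text{ respectively}.$$
In particular $2a<\rho$. By (4), $R^s$ is a constant multiple of $t^{-a}y^b$. Hence $[R^{2s}]/[R^s]^2=V(a)Y(b)$, where
$$V(a)=\prod_{k=0}^{h-1}\left(1-\Big(\frac a{\rho+k-a}\Big)^2\right)^{-1},\qquad Y(b)=\frac{\mathbb E\,y^{2b}}{(\mathbb E\,y^b)^2}.$$
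Let $\kappa=2h/\rho^2$. It equals $\frac4{25},\frac8{49},\frac8{121}$ in the three cases.

*Two estimates.* By convexity, $-\Psi''(r)=\sum_{k\ge0}2(r+k)^{-3}\le(r-\frac12)^{-2}$. So for $b\ge0$,
$$\frac{d^2}{db^2}\log\mathbb E\,y^b=\Psi'(\rho-\tfrac m2+b)-\Psi'(\rho+b)\le\frac1{\rho-\frac{m+1}2}-\frac1{\rho-\frac12}.$$
The right side equals $\frac19,\frac3{65},\frac1{21}$, which in each case is less than $\kappa$. Thus
$$Y(b)\le e^{\kappa b^2},\quad\text{strictly if }b>0.\tag{8}$$

Next let $0<\beta\le\rho/2$ and $\xi=\beta/\rho$. Then $\kappa\beta^2=2h\xi^2\le4\xi$, so
$$\frac{e^{\kappa\beta^2}-1}{2h\xi^2}\le\sum_{k\ge0}\frac{(4\xi)^k}{(k+1)!}\le\sum_{k\ge0}(k+1)\xi^k=\frac1{(1-\xi)^2}.$$
That is,
$$e^{\kappa\beta^2}\le1+2h\,\theta(\beta)^2 .\tag{9}$$

*The case $\rho=7$.* The function $a^{-2}\log V(a)$ has nonnegative Taylor coefficients, so it is increasing. Also $V(2)=\frac{14}9<e^{1/2}$ and $V(3)=\frac{35}6<e^{9/5}$.

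If $0<a\le2$, then $\log V(a)\le a^2/8<\kappa a^2$. If $a>2$, then $s=4$ and $\alpha<7/8$, so $b>\frac12\ge a/6$. In that case
$$\log V(a)\le\tfrac15a^2<\tfrac43\kappa a^2\le\kappa(a^2+2ab).$$
Together with (8), this gives $V(a)Y(b)<e^{\kappa(a+b)^2}$ in all cases, including $a=0$. Now apply (9).

*The cases $\rho=5,11$.* Since $\frac a{\rho+k-a}\le\frac\rho{\rho+k}\theta(a)$, we have $V(a)\le P(\theta(a)^2)$, where
$$P(r)=\prod_{k=0}^{h-1}\Big(1-\frac{\rho^2r}{(\rho+k)^2}\Big)^{-1}.$$
The function $P$ is convex and $P(0)=1$. At the largest possible value of $\theta(a)^2$ we have
$$\rho=5:\quad P(\tfrac49)=\tfrac95\cdot\tfrac{81}{56}<1+4\cdot\tfrac49,$$
$$\rho=11:\quad P(\tfrac{16}{49})<\tfrac32\cdot\tfrac75\cdot\tfrac43\cdot\tfrac97=\tfrac{18}5<1+8\cdot\tfrac{16}{49}.$$
By convexity, $V(a)<1+2h\,\theta(a)^2$ whenever $a>0$.

Moreover $\theta(a)+\theta(b)\le\theta(a+b)\le1$, so $h\,\theta(a)\theta(b)\le1$. Using (8) and (9),
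$$V(a)Y(b)<\big(1+2h\theta(a)^2\big)\big(1+2h\theta(b)^2\big)\le1+2h\big(\theta(a)+\theta(b)\big)^2\le1+2h\,\theta(a+b)^2 .\qquad∎$$

**Lemma 11.** *We have $C_q(R)=[R]$, and $(1,1)$ is the only extremal pair for $R$.*

*Proof.* We prove $C_{q/s}(R^s)=[R^s]$ by descending induction over powers of two. For the power $s$ with $1<q/s\le2$, the kernel $R^s$ is integrable by Lemma 10, and (2) applies.

Now let $s<q/2$, and assume the claim for $2s$. By (6), $R^s$ is compact from $L^{(q/s)'}$ to $L^{q/s}$, so it has an extremal pair.

Suppose some extremal pair differs from $(1,1)$. Its stabilizer in $U$ is not transitive, so by Lemma 5 its $U$-orbit has dimension at least $2h$. Since $1/(q/s-1)=\theta(s\alpha)$, Lemma 4(a) gives
$$\big(1+2h\,\theta(s\alpha)^2\big)[R^s]^2\le C_{q/(2s)}(R^{2s})=[R^{2s}].$$
This contradicts Lemma 10. So $(1,1)$ is the only extremal pair for $R^s$. The case $s=1$ is the lemma. ∎

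**Proposition 12.** *On these three spheres, $\mathbf S(\alpha)$ holds for $\frac12\le\alpha\le1$.*

*Proof.* We use a bilinear form of the second variation argument of [FL]. An extremal pair for $K_\alpha$ exists by Lemma 7. Let $(f,g)$ be any such pair, moved by $G$ so that $g^p$ is centered, and let $C=C_q(K_\alpha)$. By (3), the probability measure
$$d\pi=C^{-1}f(\zeta)K_\alpha(\zeta,\eta)g(\eta)\,d\sigma\,d\sigma$$
has marginals $f^p\sigma$ and $g^p\sigma$.

Let $\varphi,\psi$ be bounded real functions with $\int\varphi f^p=\int\psi g^p=0$. Apply the inequality with constant $C$ to $f(1+\varepsilon\varphi)$ and $g(1+\varepsilon\psi)$. Comparing the terms of order $\varepsilon^2$ gives
$$\int\varphi(\zeta)\psi(\eta)\,d\pi\le\frac\theta2\left(\int\varphi^2f^p+\int\psi^2g^p\right).$$
Take $\varphi=\zeta^j-\int\zeta^jf^p$ and $\psi=\eta^j$, and sum over the real coordinates. This gives $\int x\,d\pi\le\theta$. By Lemma 11 and (5),
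$$(1-\theta)C\le\langle f,Rg\rangle\le[R]=(1-\theta)c(\alpha)\le(1-\theta)C .$$
So equality holds throughout. Thus $C=c(\alpha)$, and $f=g=1$ by Lemma 11. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** For $\mathbb H$, the range $\alpha\ge1$ is Theorem A.

If $n\ge3$ and $\alpha<1$, choose $k$ with $2^k\alpha\in[1,2)$. Then $\mathbf S(2^k\alpha)$ holds by Theorem A, and $k$ applications of Proposition 9 give $\mathbf S(\alpha)$.

On the three remaining spheres, Proposition 12 covers $\frac12\le\alpha\le1$. If $\alpha<\frac12$, choose $k$ with $2^k\alpha\in[\frac12,1)$ and apply Proposition 9 $k$ times. ∎

**Proof of Theorem 2.** Let $\Lambda=-\log w$, regarded also as an integral operator. We have $\Lambda\ge-\log4$ and $[e^\Lambda]=c(1)<\infty$. So the inequality $ab\le e^a+b\log b$ shows that $\Lambda F_1$ and $\Lambda F_2$ are bounded. Put
$$\Phi(\zeta,\eta)=\Lambda(\zeta,\eta)-\rho^{-1}\big(\log F_1(\zeta)+\log F_2(\eta)\big),$$
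and let $\mathbb E$ denote expectation under $F_1\sigma\otimes F_2\sigma$. Applying $\mathbf S(\alpha)$ to $F_1^{1/p}$ and $F_2^{1/p}$ gives
$$\log\mathbb E\,e^{\alpha\Phi}\le\ell(\alpha),\qquad0<\alpha\le1.\tag{10}$$
By Jensen's inequality, letting $\alpha\to0$,
$$\mathbb E\,\Phi\le\ell'(0)=\Psi(\rho-\delta)-\Psi(\rho)=-\sum_{k=1}^\delta\frac1{\rho-k}.$$
This is the stated inequality. By (1), the law of $\Phi$ is unchanged when $G$ acts on $(F_1,F_2)$. So $F_1=F_2=J_\gamma$ gives equality.

Conversely, suppose that equality holds for a pair not of this form. By Corollary 6, its orbit has dimension $D\ge D_0$.

Put $v_1=\rho\Lambda F_2$ and $v_2=\rho\Lambda F_1$. The Gibbs variational principle, applied to each density separately, gives $F_i=e^{v_i}/\int e^{v_i}$. Hence $\log F_1$ and $\log F_2$ are bounded, and both sides of (10) are smooth near $\alpha=0$. They agree to first order there, so
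$$\operatorname{Var}\Phi\le\ell''(0).\tag{11}$$

Approximating $\Lambda$ by the continuous functions $\min(\Lambda,M)$ shows that $\Lambda:L^\infty\to C(S)$ is compact. The orbit therefore gives a $D$-dimensional family of solutions, in $C(S)\times C(S)$, of
$$v_1=\rho\Lambda\Big(e^{v_2}\Big/\!\int e^{v_2}\Big),\qquad v_2=\rho\Lambda\Big(e^{v_1}\Big/\!\int e^{v_1}\Big).$$
By Lemma 3, the linearized system
$$\varphi_1=\rho\Lambda(F_2\varphi_2^0),\qquad\varphi_2=\rho\Lambda(F_1\varphi_1^0),\qquad\text{where }\varphi_i^0=\varphi_i-\int\varphi_iF_i,$$
has at least $D$ independent solutions. Each solution is determined by $\varphi_2^0$.

Let $A$ be the integral operator $L^2(F_2\sigma)\to L^2(F_1\sigma)$ given by $\Lambda$, compressed on both sides to functions of mean zero. The linearized system shows that $A$ has the singular value $1/\rho$ with multiplicity at least $D$.

Adding a function of $\zeta$ alone, or of $\eta$ alone, to $\Lambda$ does not change the compression. So $A$ is also the compression of the operator given by $\Phi-\mathbb E\Phi$. By (11) and Lemma 8,
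$$D\le\rho^2\|A\|_{HS}^2\le\rho^2\operatorname{Var}\Phi\le\rho^2\ell''(0)<D_0 .$$
This is a contradiction. ∎
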